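\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{On the Optimal Submodular Prophet Inequality for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the submodular prophet inequality problem of Rubinstein and Singla, an online algorithm selects realizations of independent random variables, subject to a matroid constraint, in order to maximize a non-negative submodular function that need not be monotone. The best published competitive ratio is about $1/20$. We know of no published upper bound below the $1/2$ that holds for a single item.

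We show that the optimal ratio lies between $8/25=0.32$ and $1/3$. It is exactly $1/3$ for directed cut functions, and it tends to $1/3$ for general submodular functions as the prophet's selection probabilities approach $0$ or $1$. The algorithm works for every matroid against an adaptive online adversary. For any fixed arrival order, which it need not know, it can be implemented in polynomial time with an arbitrarily small loss. If the variables arrive in random order we obtain a ratio of $0.364$, so that model is strictly easier.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality compares two decision makers who face the same independent random variables. An online algorithm sees the variables one at a time and accepts or rejects each on the spot. A prophet sees all of them before choosing. If one value may be accepted, the best possible guarantee is half of the prophet's expected value \cite{ks}. Kleinberg and Weinberg \cite{kw} proved that one half is still achievable when the accepted variables must be independent in a matroid and their values add up.

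\medskip\noindent{\bf Combinatorial Prophet Inequalities:}
Rubinstein and Singla \cite{rs} asked what happens when values do not add up. In their model the variables $X_1,\dots,X_n$ take values in disjoint finite sets $\cU_1,\dots,\cU_n$. The accepted variables must be independent in a matroid, and the reward is $f(S)$, where $S$ is the set of their realizations and $f$ is a non-negative submodular function on $\cU=\bigcup_i\cU_i$. This is the Submodular Prophet Inequality (SPI) problem. An algorithm is $\alpha$-competitive if its expected reward is at least $\alpha$ times the prophet's.

The ratio proved in \cite{rs} is a very small constant. Chekuri and Livanos \cite{cl} reported a ratio of $1/30$, and Qiu and Singla \cite{qs} reported $1/20.07$. These bounds leave the basic question open: how much harder is a submodular objective than an additive one?

\medskip\noindent{\bf Motivation and technical challenges:}
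The algorithms above find a fractional point offline and round it with a greedy Online Contention Resolution Scheme (OCRS) \cite{ocrs}. Their analyses multiply several losses. One is the \emph{correlation gap} between the prophet's correlated solution and independent sampling. Another is the selectability of the OCRS. A further factor of $4$ pays for non-monotonicity. To come close to the optimal ratio one cannot afford to multiply such losses. One also needs to know which of them are real, and this requires a hard instance that goes beyond a single item.

\subsection{Our contributions}

We determine the optimal ratio for SPI to within a factor of $25/24$.

\paragraph{Submodular Prophet Inequality:}
Our two main theorems are the following.

\begin{theorem}\label{thm:main}
For every matroid and every non-negative submodular function there is an $8/25$-competitive algorithm for SPI against an adaptive online adversary. If every element belongs to the prophet's solution with probability at most $\eta$ or at least $1-\eta$, the ratio is at least $1/(3+\eta/2)$.

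For every $\eps>0$ there is an $(8/25-\eps)$-competitive algorithm for any fixed, unknown arrival order that runs in time polynomial in $|\cU|$ and $1/\eps$, given oracle access to the function and the matroid.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $\eps>0$ there is an SPI instance on which no online algorithm is $(1/3+\eps)$-competitive. The objective is a directed cut function, the constraint is a partition matroid, and the order is fixed and known. Every element belongs to the prophet's solution with probability at most $\eps$ or at least $1-\eps$.
\end{theorem}

Thus the prophet's advantage, which is $2$ for additive objectives, lies between $3$ and $3.125$ for submodular ones. For directed cuts, the standard example of a non-monotone submodular function, the answer is exact.

\begin{theorem}\label{thm:cut}
For every matroid and every directed cut function there is a $1/3$-competitive algorithm for SPI against an adaptive online adversary. By Theorem~\ref{thm:hard} this is optimal.
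\end{theorem}

Chekuri and Livanos \cite{cl} also proposed the Submodular Prophet Secretary (SPS) problem, in which the order is uniformly random. Our next result and Theorem~\ref{thm:hard} separate it from SPI.

\begin{theorem}\label{thm:sps}
For every matroid and every non-negative submodular function there is a $0.364$-competitive algorithm for SPS.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{llcc}
\toprule
Objective & Arrival order & Our algorithm & Our upper bound\\
\midrule
Non-negative submodular & adversarial & $8/25$ & $1/3$\\
Directed cut & adversarial & $1/3$ & $1/3$\\
Non-negative submodular & random & $0.364$ & --\\
\bottomrule
\end{tabular}
\caption{Competitive ratios under an arbitrary matroid constraint.}
\end{table}

Three limitations should be kept in mind. We do not find the exact constant for general submodular functions. We treat only matroids. Our adversary chooses the next variable knowing the past, as in \cite{kw}, whereas the results of \cite{cl,qs} also allow an \emph{almighty} adversary who knows all future realizations and coins. Theorem~\ref{thm:hard} applies to that adversary as well, but our algorithmic guarantees do not.

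\paragraph{Correlation gap:}
Let $F$ and $f^+$ be the multilinear extension and the concave closure of $f$ (see Section~\ref{sec:prelim}). The key estimate of \cite{rs} is $F(x/2)\ge f^+(x)/200$. We use the following inequality in its place.

\begin{theorem}\label{thm:gap}
Let $f:2^\cU\to\R_{\ge0}$ be submodular, $x\in[0,1]^\cU$ and $t\in(0,1]$. Put $\sigma=\max_e x_e(1-x_e)\le 1/4$ and $y_e=tx_e/(1+tx_e)$. Then
\[
f^+(x)\le\Big(1+\frac1t+t\sigma\Big)F(y).
\]
\end{theorem}

For $t=1/2$ we have $y\le x/2$, and the factor is $3+\sigma/2\le 25/8$. For $t=1$ the worst-case factor is $9/4$. This matches the offline $4/9$-approximation of Aggarwal and Lu \cite{al}, since improved to $2\sqrt3-3$ by Aggarwal and Du \cite{ad}, and we claim nothing new for $t=1$. What we need is the dependence on $t$ and $\sigma$: the cost of submodularity is \emph{added} to the cost $1/t$ of rounding online.

\subsection{Brief overview of technical ideas}

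\emph{Correlation gap:} We compare an arbitrary set with $y$ one coordinate at a time, using a lower and an upper chain of points as in the double greedy algorithm \cite{bfns}. The lower chain telescopes. The upper chain has unequal coefficients, but if the elements are sorted by $x_e(1-x_e)$, summation by parts leaves only one positive term.

\smallskip\noindent\emph{SPI:} We round $y\le x/2$ online with no loss for any submodular function. The idea of reproducing a fixed distribution over independent sets, whatever the arrival order, is due to Aminian, Niazadeh and Nuti \cite{ann}. They obtain selectability $1/2$ for weakly Rayleigh matroids from a suitable distribution over bases. We need a distribution that exists for every matroid and preserves submodular values. We take the maximum-weight independent set under random weights, drawn from the standard exponential measure of a polar body. Changing one weight exchanges at most one other element, and this gives both properties. The passage from negative dependence to submodular values is the argument of Qiu and Singla \cite{qs}.

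\smallskip\noindent\emph{Hardness:} We place the classical two-variable example behind a phase of free elements. Every free element that the algorithm takes reduces the value of the later variables. The prophet knows which few free elements will matter, and takes all the others.

\subsection{Other related work}

Lucier \cite{lucier} surveys prophet inequalities and asks for better bounds in the model of \cite{rs}. Lee and Singla \cite{ls} gave contention resolution schemes for matroids with the optimal selectability $1/2$ in a known order and $1-1/e$ in random order, through additive prophet inequalities. For additive objectives, the ratio $1/2$ is now known even against an almighty adversary \cite{almighty}. Offline, pipage rounding \cite{ccpv} rounds the multilinear extension over a matroid without loss. The measured continuous greedy algorithm \cite{mcg}, used in \cite{cl}, guarantees $te^{-t}$ at time $t$, which is about $0.303$ at $t=1/2$. For the submodular secretary problem, where no distributions are given, see \cite{secretary}.

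\paragraph{Organization:}
Section~\ref{sec:prelim} contains definitions. Section~\ref{sec:spi} relaxes the prophet's problem and proves Theorem~\ref{thm:gap}. Section~\ref{sec:rounding} gives the online algorithm, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. The polynomial-time implementation is in Appendix~\ref{app:poly}, and Theorem~\ref{thm:sps} is proved in Appendix~\ref{app:sps}.

\section{Preliminaries}\label{sec:prelim}

We write $S+e$ for $S\cup\{e\}$, $S-e$ for $S\setminus\{e\}$, and $\1_S$ for the characteristic vector of $S$. A real-valued set function $f$ is submodular if $f(S+e)-f(S)\ge f(T+e)-f(T)$ whenever $S\subseteq T$ and $e\notin T$. We do not assume $f(\emptyset)=0$.

\begin{definition}[Continuous extensions]
Let $x\in[0,1]^\cU$. The \emph{multilinear extension} is $F(x)=\E f(R)$, where $R$ contains each $e$ independently with probability $x_e$. The \emph{concave closure} $f^+(x)$ is the maximum of $\E f(O)$ over all random sets $O$ with $\E\1_O=x$.
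\end{definition}

The function $f^+$ is concave, and $F$ is affine in each coordinate. If $f$ is submodular, then $\partial_eF$ is non-increasing in every coordinate.

\begin{definition}[Directed cut function]
Take a digraph without self-loops whose vertex set contains $\cU$, with arc weights $c_{ab}\ge0$. Its cut function is $f(S)=\sum_{a\in S,\,b\notin S}c_{ab}$ for $S\subseteq\cU$. It is non-negative and submodular.
\end{definition}

\begin{definition}[Submodular dominance \cite{qs}]
A random set $S$ \emph{dominates} a vector $y$ if $\E g(S)\ge G(y)$ for every real-valued submodular $g$, where $G$ is the multilinear extension of $g$.
\end{definition}

\begin{lemma}\label{lem:compose}
Let $B\subseteq[n]$ dominate $z$, and let $\cV_1,\dots,\cV_n$ be disjoint finite sets. Let $Y_i\subseteq\cV_i$ be random sets of size at most one, independent of each other and of $B$. Then $\bigcup_{i\in B}Y_i$ dominates the vector $y$ given by $y_e=z_i\Pr[Y_i=\{e\}]$ for $e\in\cV_i$.
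\end{lemma}

\begin{proof}
Let $g$ be submodular. For fixed $Y_1,\dots,Y_n$, the function $I\mapsto g(\bigcup_{i\in I}Y_i)$ is submodular. So the expected value does not increase if we replace $B$ by an independent sample with marginals $z$. The resulting set has marginals $y$. Its parts in the different $\cV_i$ are independent and have size at most one.

Now replace these parts, one at a time, by independent samples with the same marginals. With the other parts fixed, $g$ induces a submodular function $g'$ on $\cV_i$. It satisfies
\[
g'(A)\le g'(\emptyset)+\sum_{e\in A}\big(g'(\{e\})-g'(\emptyset)\big),
\]
with equality if $|A|\le1$. The expectation of the right side depends only on the marginals. Hence no replacement increases the expected value, and the final value is $G(y)$.
\end{proof}

Taking $\cV_i=\{i\}$ shows that if we keep each element of $B$ independently with probability $t$, the result dominates $tz$.

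\section{Submodular Prophet Inequality Problem}\label{sec:spi}

An instance consists of a matroid $\cM=(\cN,\cI)$ on $\cN=[n]$, independent variables $X_i$ with values in disjoint finite sets $\cU_i$, and a submodular function $f:2^\cU\to\R_{\ge0}$. The probabilities $p_e=\Pr[X_i=e]$, for $e\in\cU_i$, are known, and we assume they are positive. The prophet's value is
\[
\opt=\E\Big[\max_{I\in\cI}f(\{X_i: i\in I\})\Big].
\]
An \emph{adaptive online adversary} chooses the next variable as a function of everything that has happened so far. It does not know the realizations of the remaining variables or the algorithm's future coins.

\subsection{An upper bound on the prophet's value}

Let $\cP$ be the convex hull of $\{\1_I:I\in\cI\}$. For $x\in\R^\cU$ define $\bar x\in\R^\cN$ by $\bar x_i=\sum_{e\in\cU_i}x_e$. As in \cite{rs,cl}, we work with the polytope
\[
\cQ=\{x\in\R^\cU : 0\le x\le p,\ \bar x\in\cP\}.
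\]
Fix an optimal strategy for the prophet, and let $x^*_e$ be the probability that its solution contains $e$.

\begin{claim}\label{clm:relax}
We have $x^*\in\cQ$ and $f^+(x^*)\ge\opt$.
\end{claim}

\begin{proof}
An element can be chosen only if it is realized, so $x^*\le p$. The chosen variables are always independent, so $\bar x^*\in\cP$. The prophet's solution is one of the random sets in the definition of $f^+(x^*)$.
\end{proof}

\subsection{Fractional Solution and Correlation Gap}

We prove Theorem~\ref{thm:gap} in a stronger form that will also let us find a good point efficiently.

Fix $x$ and $t$, and let $y$ and $\sigma$ be as in the theorem. Number the elements $1,\dots,m$ so that $x_k(1-x_k)$ is non-decreasing in $k$. For $0\le k\le m$ let
\[
v^k=(y_1,\dots,y_k,0,\dots,0),\qquad u^k=(y_1,\dots,y_k,1,\dots,1),
\]
and for $k\ge1$ let
\begin{equation}\label{eq:w}
\alpha_k=\partial_kF(v^{k-1}),\qquad \beta_k=\partial_kF(u^{k-1}),\qquad w_k=(1-y_k)\alpha_k+y_k\beta_k .
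\end{equation}

\begin{lemma}\label{lem:compare}
For every $x'\in[0,1]^\cU$,
\[
f^+(x')\le\Big(1+\frac1t+t\sigma\Big)F(y)+\langle w,x'-x\rangle .
\]
\end{lemma}

Theorem~\ref{thm:gap} is the case $x'=x$.

\begin{proof}
Fix $O\subseteq\cU$ and write $o=\1_O$. Let $o^k=(y_1,\dots,y_k,o_{k+1},\dots,o_m)$. Since $v^{k-1}\le o^{k-1}\le u^{k-1}$, we have $\beta_k\le\partial_kF(o^{k-1})\le\alpha_k$. Therefore
\[
F(o^{k-1})-F(o^k)=(o_k-y_k)\,\partial_kF(o^{k-1})\le o_k(1-y_k)\alpha_k-(1-o_k)y_k\beta_k .
\]
Sum over $k$, and average over a random set $O$ that attains $f^+(x')$. The right side is affine in $o_k$ with slope $w_k$, so
\begin{equation}\label{eq:linear}
f^+(x')\le F(y)+\sum_k x_k(1-y_k)\alpha_k-\sum_k(1-x_k)y_k\beta_k+\langle w,x'-x\rangle .
\end{equation}

The definition of $y$ says that $y_k=tx_k(1-y_k)$. Also $y_k\alpha_k=F(v^k)-F(v^{k-1})$. Hence the first sum telescopes:
\[
\sum_k x_k(1-y_k)\alpha_k=\frac1t\big(F(y)-f(\emptyset)\big)\le\frac1tF(y).
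\]

For the second sum, put $b_k=tx_k(1-x_k)$ and $b_0=0$. Then $(1-x_k)y_k=b_k(1-y_k)$ and $-(1-y_k)\beta_k=F(u^k)-F(u^{k-1})$. Summation by parts gives
\begin{align*}
-\sum_k(1-x_k)y_k\beta_k&=\sum_kb_k\big(F(u^k)-F(u^{k-1})\big)\\
&=b_mF(y)-\sum_k(b_k-b_{k-1})F(u^{k-1})\ \le\ t\sigma F(y),
\end{align*}
because $b_k$ is non-decreasing and $F\ge0$. Substituting both bounds into \eqref{eq:linear} proves the lemma.
\end{proof}

For directed cuts a different point does better.

\begin{lemma}\label{lem:cut}
Let $f$ be a directed cut function, $x\in[0,1]^\cU$ and $y_e=\min\{x_e/2,\,1/3\}$. Then $F(y)\ge f^+(x)/3$.
\end{lemma}

\begin{proof}
Set $x$ and $y$ to zero on vertices outside $\cU$. An arc $(a,b)$ is cut with probability at most $\min\{x_a,1-x_b\}$ by any random set with marginals $x$. It is cut with probability $y_a(1-y_b)$ by an independent sample from $y$. If $x_a\le2/3$, then $y_a(1-y_b)\ge\frac{x_a}2\cdot\frac23=\frac{x_a}3$. Otherwise $y_a(1-y_b)\ge\frac13(1-x_b)$.
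\end{proof}

\begin{remark}
The reduction to small probabilities in \cite{cl} splits an element into interchangeable copies. For non-monotone $f$ the resulting function need not be submodular, since a copy with negative marginal value has marginal value zero once another copy is present. We therefore do not use this reduction. Elements with large probabilities are in fact essential to our hard instance.
\end{remark}

\section{Rounding the fractional solution}\label{sec:rounding}

The goal of this section is the following rounding theorem.

\begin{theorem}\label{thm:round}
Let $x\in\cQ$ and $0\le y\le x/2$. There is an online algorithm that always selects a feasible set and whose output dominates $y$ against every adaptive online adversary.
\end{theorem}

\subsection{A random independent set}

\begin{lemma}\label{lem:exchange}
For every $z\in\cP$ there is a random set $B\in\cI$ with the following property. For each $i\in\cN$ there is a random pair of sets $B^1\subseteq B^0\subseteq\cN-i$ with $|B^0\setminus B^1|\le1$ such that, for every function $g$,
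\begin{equation}\label{eq:mix}
\E g(B)=z_i\,\E g(B^1+i)+(1-z_i)\,\E g(B^0).
\end{equation}
\end{lemma}

\begin{proof}
If $i$ is a loop, then $z_i=0$ and we may take $B^0=B^1=B$. So assume that $\cM$ has no loops, which makes $\cP$ full-dimensional. The conclusion is a closed condition on $z$ and on finitely many distributions over finite sets. By compactness, it suffices to treat $z$ in the interior of $\cP$.

Choose $\delta>0$ with $z+[-\delta,\delta]^n\subseteq\cP$. For $\theta\in\R^n$ write $\theta(I)=\sum_{j\in I}\theta_j$ and $h(\theta)=\max_{I\in\cI}\theta(I)$. Then
\begin{equation}\label{eq:gauge}
\delta\|\theta\|_1\le h(\theta)-\langle\theta,z\rangle\le\|\theta\|_1 .
\end{equation}
We can therefore draw $\theta$ with density proportional to
\begin{equation}\label{eq:density}
\exp\big(\langle\theta,z\rangle-h(\theta)\big).
\end{equation}
Almost surely its coordinates are distinct and nonzero. The maximum-weight independent set $B=B(\theta)$ is then unique. It consists of the elements of positive weight that are not spanned by heavier elements.

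Fix $i$ and condition on the other coordinates $\theta_{-i}$. Let $B^0$ and $B^1$ be the maximum-weight independent sets of $\cM\setminus i$ and $\cM/i$. An element that is not spanned by $i$ together with the heavier elements is not spanned by the heavier elements alone. Hence $B^1\subseteq B^0$. If $H$ is the set of elements of $\cN-i$ with positive weight and $r$ is the rank function, then $|B^0|=r(H)$ and $|B^1|=r(H+i)-1$. Hence $|B^0\setminus B^1|\le1$.

Let $\tau=\theta(B^0)-\theta(B^1)$. We have $B=B^1+i$ if $\theta_i>\tau$, and $B=B^0$ if $\theta_i<\tau$. Thus $h(\theta)=\theta(B^0)+\max\{0,\theta_i-\tau\}$, and the conditional density of $\theta_i$ is proportional to
\[
e^{-(1-z_i)(\theta_i-\tau)}\ \text{ for }\theta_i>\tau,\qquad e^{z_i(\theta_i-\tau)}\ \text{ for }\theta_i<\tau .
\]
The two pieces have masses $1/(1-z_i)$ and $1/z_i$. So $\Pr[\theta_i>\tau\mid\theta_{-i}]=z_i$ for almost every $\theta_{-i}$, which gives \eqref{eq:mix}.
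\end{proof}

\begin{lemma}\label{lem:dominate}
The set $B$ of Lemma~\ref{lem:exchange} dominates $z$.
\end{lemma}

\begin{proof}
Let $g$ be submodular. For $A\subseteq\cN$, let $\gamma_i(A)$ be the value of $\partial_iG$ at the point that agrees with $\1_A$ on the coordinates below $i$ and with $z$ elsewhere. It is non-increasing in $A$ and does not depend on whether $i\in A$. Changing $z$ into $\1_B$ one coordinate at a time gives
\[
g(B)-G(z)=\sum_i\big(\1[i\in B]-z_i\big)\gamma_i(B).
\]
By \eqref{eq:mix}, the $i$th term has expectation $z_i(1-z_i)\,\E[\gamma_i(B^1)-\gamma_i(B^0)]\ge0$.
\end{proof}

Let $S$ be obtained from $B$ by keeping each element independently with probability $1/2$. Then $S\in\cI$, and $S$ dominates $z/2$ by Lemma~\ref{lem:compose}. The next lemma is what allows $S$ to be produced online.

\begin{lemma}\label{lem:odds}
If $T\subseteq A\subseteq\cN-i$ and $\Pr[S\cap A=T]>0$, then $\Pr[i\in S\mid S\cap A=T]\le z_i$.
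\end{lemma}

\begin{proof}
By averaging, it suffices to take $A=\cN-i$. For $k\in\{0,1\}$ let $a_k=\E\big[\1[T\subseteq B^k]\,2^{-|B^k|}\big]$. Since $B^1\subseteq B^0$ and $|B^0|\le|B^1|+1$, we have $a_0\ge a_1/2$. By \eqref{eq:mix},
\[
\Pr[S=T+i]=\frac{z_ia_1}2,\qquad \Pr[S-i=T]=z_ia_1+(1-z_i)a_0\ge\frac{a_1}2 .\qedhere
\]
\end{proof}

\subsection{The online algorithm}

Let $z=\bar x$, and let $S$ be the random set just defined. Algorithm~\ref{alg:round} \emph{marks} some of the variables, and accepts only marked ones. Variables with $z_i=0$ are never marked.

\begin{algorithm}[h]
\DontPrintSemicolon
$A\gets\emptyset$, $T\gets\emptyset$\;
\For{each arriving variable $X_i$, with realization $e$}{
  $q_i\gets\Pr[i\in S\mid S\cap A=T]$\;
  Mark $i$ with probability $(q_i/z_i)\cdot(x_e/p_e)$\;
  \If{$i$ is marked}{
    $T\gets T+i$\;
    Select $e$ with probability $2y_e/x_e$\;
  }
  $A\gets A+i$\;
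}
\caption{Rounding for an adversarial order}\label{alg:round}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The probabilities used by the algorithm are at most one, by Lemma~\ref{lem:odds} and the bounds $2y\le x\le p$.

Condition on the entire history and on the adversary's choice of $i$. The variable $X_i$ still has its original distribution. So $i$ is marked with probability $\sum_{e\in\cU_i}q_ix_e/z_i=q_i$, and a given $e\in\cU_i$ is selected with probability $q_i\cdot 2y_e/z_i$. In particular, the event $S\cap A=T$ always has positive probability. Hence $T\in\cI$, and the output is feasible.

Consider the following offline experiment. Draw $S$. Independently, for each $i$ with $z_i>0$, draw a set $Y_i\subseteq\cU_i$ of size at most one with $\Pr[Y_i=\{e\}]=2y_e/z_i$. Mark the variables in $S$ and select $\bigcup_{i\in S}Y_i$. By Lemma~\ref{lem:compose}, the selected set dominates $y$.

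Call the mark and the selected element of a variable its \emph{outcome}. Given the outcomes of the variables in $A$, the outcome of $i$ in the experiment has exactly the distribution computed above for the algorithm. Fix a function $g$. Let $\Psi$ be the expected value of $g$ on the experiment's selected set, conditioned on agreeing with the algorithm's outcomes so far. Then $\Psi$ is a martingale along the run, however the adversary chooses the order. Initially it is the expected value of $g$ in the experiment. At the end it is the value of $g$ on the algorithm's output. So the two selected sets have the same distribution.
\end{proof}

We can now prove the adversarial-order guarantees.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x=x^*$ and $y_e=x_e/(2+x_e)\le x_e/2$. By Theorem~\ref{thm:round}, Theorem~\ref{thm:gap} with $t=1/2$, and Claim~\ref{clm:relax}, the algorithm's expected reward is at least
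\[
F(y)\ge\frac{f^+(x^*)}{3+\sigma/2}\ge\frac{\opt}{3+\sigma/2}.
\]
We always have $\sigma\le1/4$. We have $\sigma\le\eta$ if every $x^*_e$ is within $\eta$ of $0$ or $1$. The statement about running time is proved in Appendix~\ref{app:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Apply Theorem~\ref{thm:round} to $x^*$ and the point $y$ of Lemma~\ref{lem:cut}, and use Claim~\ref{clm:relax}.
\end{proof}

\section{An upper bound of $1/3$}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $k\ge2$, and let $H$ be a set of $k^2$ elements. For each $k$-subset $K$ of $H$, create two further elements $a_K$ and $b_K$. The digraph also has an isolated element $d$ and a sink that is not in $\cU$. The arcs are as follows:
\begin{itemize}
\item from each $h\in H$ to the sink, with weight $1/k^2$;
\item from $a_K$ to each $h\in K$, with weight $1/k$;
\item from $b_K$ to each $h\in K$, with weight $1$.
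\end{itemize}
The elements of $H$ arrive first, each as a deterministic variable. Next comes $X_a$, a uniformly random $a_K$. Last comes $X_b$, which is a uniformly random $b_K$ with probability $1/k$ and is $d$ otherwise. The only constraint is that $X_a$ and $X_b$ cannot both be accepted. This is a partition matroid.

\emph{The prophet.} If $X_b=b_K$, the best solution is $(H\setminus K)+b_K$, of value $k+1-1/k$. Otherwise the best solution is $(H\setminus K)+a_K$, where $X_a=a_K$, of value $2-1/k$. Hence
\[
\opt=\frac1k\Big(k+1-\frac1k\Big)+\Big(1-\frac1k\Big)\Big(2-\frac1k\Big)=3-\frac2k .
\]
Each element of $H$ is chosen with probability $1-1/k$, and every other element with probability at most $1/k$.

\emph{The algorithm.} Condition on the set $C\subseteq H$ that the algorithm selects, which is independent of $X_a$ and $X_b$. Let $s=|C|/k^2$. The arcs into the sink contribute $s$.

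Accepting $X_a=a_K$ adds $V=|K\setminus C|/k$. This is the mean of $k$ samples without replacement from a population of zeros and ones. So $\E V=1-s$, and the variance of $V$ is at most $1/(4k)$. If $X_a$ is rejected, then $X_b$ adds at most $\frac1k\cdot k(1-s)=1-s$ in expectation. The expected reward is therefore at most
\[
s+\E\max\{V,1-s\}=1+\frac12\,\E|V-\E V|\le1+\frac1{4\sqrt k}.
\]
Taking $k$ large proves the theorem.
\end{proof}

\section{Conclusion}

The optimal ratio for SPI under matroid constraints lies in $[8/25,1/3]$, and it equals $1/3$ for directed cuts. The remaining gap comes entirely from elements that the prophet selects with probability far from both $0$ and $1$. By Theorem~\ref{thm:round}, any better lower bound on $\max_{y\le x/2}F(y)/f^+(x)$ improves the ratio directly, and the methods of \cite{ad} may help here. It is also open how much of the guarantee survives against an almighty adversary, and what the optimal ratio is for SPS.

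\appendix

\section{Polynomial-Time Implementation}\label{app:poly}

We assume a value oracle for $f$, an independence oracle for $\cM$, and the usual model of real arithmetic with random real numbers. Delete all loops, let $m=|\cU|$, and fix $\eps\in(0,1/2)$. We use two standard results.

\begin{itemize}
\item \emph{Online gradient ascent} \cite{zink}. Let $D$ be a convex set of diameter at most $\Delta$. Given vectors $g^1,\dots,g^J$ of norm at most $\Gamma$, one at a time, projected gradient ascent produces points $\xi^j\in D$, each depending only on $g^1,\dots,g^{j-1}$, such that $\frac1J\sum_j\langle g^j,\xi-\xi^j\rangle=O(\Delta\Gamma/\sqrt J)$ for all $\xi\in D$.
\item \emph{Sampling} \cite{dfk}. Let $K\subseteq\R^n$ be a convex body with a membership oracle that lies between two known concentric balls. A point within total variation distance $\eps$ of uniform on $K$ can be sampled in time polynomial in $n$, $1/\eps$ and the ratio of the radii.
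\end{itemize}

\subsection{Finding the fractional point}

We optimize over
\[
\cQ_\eps=(1-\eps)\cQ+\frac{\eps}{2n}\,p .
\]
Since $\bar p$ is the all-ones vector and $[0,1/n]^n\subseteq\cP$, every $x\in\cQ_\eps$ satisfies
\begin{equation}\label{eq:interior}
x\in\cQ,\qquad x_e\le1-\frac\eps2\ \text{ for all }e,\qquad \bar x+\Big[-\frac\eps{2n},\frac\eps{2n}\Big]^n\subseteq\cP .
\end{equation}
The point $x^\circ=(1-\eps)x^*+\frac\eps{2n}p$ lies in $\cQ_\eps$. By concavity and non-negativity of $f^+$, it has $f^+(x^\circ)\ge(1-\eps)\opt$.

For $s\in[0,1]^\cU$ let $\Lambda(s)=f(\emptyset)+\sum_es_ef(\{e\})$, and let $L=\Lambda(p)$. The prophet can choose nothing or any single variable, so $L\le(n+1)\opt$.

\begin{claim}\label{clm:estimate}
One can efficiently sample an unbiased estimate of $F(s)$ whose absolute value is at most $(m+1)\Lambda(s)$.
\end{claim}

\begin{proof}
Sort the elements by non-decreasing $f(\{e\})$. Draw an independent sample $R$ with marginals $s$, and let $R_e$ be its part before $e$. The estimate is
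\[
f(\emptyset)+\sum_es_e\big(f(R_e+e)-f(R_e)\big).
\]
Its expectation is $F(s)$. By submodularity and non-negativity, both $f(R_e+e)$ and $f(R_e)$ lie in $[0,f(\emptyset)+mf(\{e\})]$, which gives the bound.
\end{proof}

\begin{claim}\label{clm:gradient}
Let $x\in\cQ_\eps$ and $t=1/2$, and let $w$ be given by \eqref{eq:w}. One can efficiently sample an unbiased estimate of $p_kw_k$ whose absolute value is at most $8(m+1)L/\eps$.
\end{claim}

\begin{proof}
The derivative $\alpha_k$ is a difference of two values $F(s)$ with $s\le p+\1_{\{k\}}$. For these points, $p_k\Lambda(s)\le2L$.

The derivative $\beta_k$ is a difference of two values $F(s)$ with $s\le u^{k-1}$. For $j\ge k$, the ordering of the elements and \eqref{eq:interior} give
\[
y_k\le\frac{x_k}2\le\frac{x_k(1-x_k)}\eps\le\frac{x_j(1-x_j)}\eps\le\frac{p_j}\eps .
\]
So for these points, $y_k\Lambda(s)\le L+\sum_{j\ge k}y_kf(\{j\})\le2L/\eps$. Now apply Claim~\ref{clm:estimate} to each of the four values.
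\end{proof}

Run online gradient ascent on $\cQ_\eps$ in the coordinates $\xi_e=x_e/p_e$. In these coordinates the diameter is at most $\sqrt m$. At each step, use the estimates of Claim~\ref{clm:gradient} at the current point as the gradient. Since $\cQ$ is a polymatroid, each projection minimizes a separable convex quadratic over a polymatroid. This takes polynomial time by submodular function minimization \cite{fuj}.

Let $x^j$ be the iterates, with associated vectors $y^j$ and $w^j$. For a suitable $J=\mathrm{poly}(m,1/\eps)$, unbiasedness gives
\[
\E\Big[\frac1J\sum_j\langle w^j,x^\circ-x^j\rangle\Big]\le\frac{\eps L}{n+1}\le\eps\,\opt .
\]
Let $(x,y)$ be a uniformly random pair $(x^j,y^j)$. Lemma~\ref{lem:compare} with $x'=x^\circ$ shows that
\begin{equation}\label{eq:point}
\E F(y)\ge\frac8{25}(1-2\eps)\opt .
\end{equation}

\subsection{Rounding}

Let $z=\bar x$. Instead of computing the probabilities $q_i$ of Algorithm~\ref{alg:round}, we maintain a pair $(\theta,S)$. Here $\theta$ has the density \eqref{eq:density}, and $S$ keeps each element of $B(\theta)$ independently with probability $1/2$.

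\paragraph{The initial state:}
Let $K=\{\theta:h(\theta)-\langle\theta,z\rangle\le1\}$. By \eqref{eq:gauge} and \eqref{eq:interior}, this convex body lies between the $\ell_1$-balls of radii $1$ and $2n/\eps$. The greedy algorithm tests membership. Let $U$ be uniform on $K$, and let $\rho$ be independent with density $r^ne^{-r}/n!$ on $r>0$. The density of $\rho U$ at $\theta$ is proportional to
\[
\int_{h(\theta)-\langle\theta,z\rangle}^\infty r^{-n}\,r^ne^{-r}\,dr=\exp\big(\langle\theta,z\rangle-h(\theta)\big).
\]
So we can sample $\theta$ within total variation distance $\eps$ in polynomial time. If the sample has equal or zero coordinates, we select nothing.

\paragraph{The updates:}
When $X_i$ arrives, compute $B^0$, $B^1$ and $\tau$ from $\theta_{-i}$, as in the proof of Lemma~\ref{lem:exchange}. Condition on $\theta_{-i}$ and $S-i$. If $S-i\not\subseteq B^1$, then necessarily $i\notin B$. Otherwise the three cases $i\in S$, $i\in B\setminus S$ and $i\notin B$ have probabilities proportional to
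\[
\frac{z_i}2,\qquad\frac{z_i}2,\qquad(1-z_i)\,2^{-|B^0\setminus B^1|}.
\]
These numbers sum to at least $1/2$. In either situation, the conditional probability $q_i$ that $i\in S$ is at most $z_i$.

Use this $q_i$ to mark and select as in Algorithm~\ref{alg:round}, and put $i$ in $S$ exactly when it is marked. If it is not marked, choose between the other two cases according to their conditional probabilities. Finally, redraw $\theta_i$. It is $\tau$ plus an exponential variable of rate $1-z_i$ if $i\in B$, and $\tau$ minus an exponential variable of rate $z_i$ otherwise.

\paragraph{Analysis:}
Each update preserves $S\subseteq B(\theta)$ and changes the membership in $S$ of no variable other than $i$. So the marked set is always independent, and at the end it equals $S$.

Suppose first that the initial sample is exact. Each update resamples $\theta_i$ and the membership of $i$ from their conditional distribution given the rest of the state. For a fixed order, the distribution of $(\theta,S)$ is therefore preserved. Given the sequence of states, each marked $i$ independently selects $e\in\cU_i$ with probability $2y_e/z_i$. By Lemma~\ref{lem:compose}, the output dominates $y$.

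For every initial state the expected reward lies in $[0,\opt]$, so inexact sampling costs at most $\eps\,\opt$. With \eqref{eq:point}, the competitive ratio is at least $8/25-2\eps$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:main}.

\section{Submodular Prophet Secretary}\label{app:sps}

In a uniformly random order, the factor $1/2$ in Theorem~\ref{thm:round} can be raised to $t=1-1/e$. The acceptance rule below is similar to the attenuation rule of \cite{secretary}.

\begin{lemma}\label{lem:random}
Let $x\in\cQ$ and $0\le y\le tx$, where $t=1-1/e$. If the order is uniformly random, there is an online algorithm whose output is feasible and dominates $y$.
\end{lemma}

\begin{proof}
Let $z=\bar x$, and let $B$ be given by Lemma~\ref{lem:exchange}. For $s\in[0,1]$ and $T\subseteq\cN$ define
\[
Z(s,T)=\E\big[\1[T\subseteq B]\,e^{-s|B\setminus T|}\big].
\]
If $Z(s,T)>0$ and $i\notin T$, define $\lambda_i(s,T)=e^{-s}Z(s,T+i)/Z(s,T)$. Differentiating gives
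\begin{equation}\label{eq:hazard}
\frac{\partial}{\partial s}\log Z(s,T)=-\sum_{i\notin T}\lambda_i(s,T).
\end{equation}

We claim that $\lambda_i(s,T)\le z_i$. For $k\in\{0,1\}$ let $a_k=\E[\1[T\subseteq B^k]\,e^{-s|B^k\setminus T|}]$. Then $a_0\ge e^{-s}a_1$. By \eqref{eq:mix},
\[
Z(s,T+i)=z_ia_1,\qquad Z(s,T)=z_ie^{-s}a_1+(1-z_i)a_0\ge e^{-s}a_1,
\]
which proves the claim.

The algorithm draws $n$ uniform numbers in $[0,1]$, sorts them, and assigns them to the arrivals in order. The variables then have independent uniform arrival times. Let $T_s$ be the set marked before time $s$. If $X_i$ arrives at time $s$, run the marking step of Algorithm~\ref{alg:round} with
\[
q_i=\lambda_i(s,T_s)\exp\Big(-\int_0^s\lambda_i(r,T_r)\,dr\Big)\le z_i .
\]
If $i$ is marked, select its realization $e$ with probability $y_e/(tx_e)$. A variable is marked only if $\lambda_i>0$, so $Z(s,T_s)$ stays positive and the marked set is independent.

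Fix a trajectory in which exactly the variables of a set $T$ are marked, at times $(s_i)_{i\in T}$. This determines $T_s$ for all $s$. The run follows the trajectory exactly when each variable, evaluated against these sets $T_s$, behaves as prescribed. These conditions involve independent arrival times, realizations and coins. A variable $i\in T$ contributes the density $q_i$ at time $s_i$. A variable $i\notin T$ contributes the probability
\[
1-\int_0^1\lambda_i(s,T_s)\,e^{-\int_0^s\lambda_i(r,T_r)\,dr}\,ds=\exp\Big(-\int_0^1\lambda_i(s,T_s)\,ds\Big).
\]
By \eqref{eq:hazard} and $Z(0,\emptyset)=1$, the product telescopes:
\[
\prod_{i\in T}\lambda_i(s_i,T_{s_i})\cdot\exp\Big(-\int_0^1\sum_{i\notin T_s}\lambda_i(s,T_s)\,ds\Big)=Z(1,T)\prod_{i\in T}e^{-s_i}.
\]
Integrating over the times, the final marked set equals $T$ with probability $t^{|T|}Z(1,T)$. This is the distribution obtained by keeping each element of $B$ independently with probability $t$. So the marked set dominates $tz$.

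Given the trajectory, each marked $i$ independently selects $e\in\cU_i$ with probability $y_e/(tz_i)$. Lemma~\ref{lem:compose} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sps}]
Apply Lemma~\ref{lem:random} to $x^*$ and the point $y$ of Theorem~\ref{thm:gap} with $t=1-1/e$. By Claim~\ref{clm:relax}, the competitive ratio is at least $(1+1/t+t/4)^{-1}>0.364$.
\end{proof}

\end{document}
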